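\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\Sum{\sum\nolimits'}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The critical Sobolev inequality on a torus]{A short proof of the sharp
double logarithmic Sobolev inequality on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Bartuccelli, Deane and Zelik
on the critical Sobolev inequality on the two-dimensional torus, including the
double logarithmic correction, the best constant and the extremals. The tools
are the Cauchy--Schwarz inequality and the partial fraction expansion of
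$\coth$. The same argument establishes, on its whole range, an explicit majorant
which those authors checked partly by numerical computation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s0}
Our subject is the critical Sobolev inequality of Brezis and Gallouet \cite{BG},
\begin{equation}\label{0.main}
\|u\|_{C(\T^2)}^2\le\|\nabla u\|^2
\left(C_1\log\frac{\|\Delta u\|^2}{\|\nabla u\|^2}+C_2\right),
\end{equation}
on the torus $\T^2=\R^2/(2\pi\Z)^2$. Throughout, $\|\cdot\|$ is the $L^2$-norm
and $u$ is a non-zero function in $H^2(\T^2)$ with zero mean. Estimates of this
kind make up for the failure of the embedding $H^1\subset L^\infty$ in two
dimensions. They were introduced for the nonlinear Schr\"odinger equation, and
they also enter the theory of attractors for the Navier--Stokes equations, see
\cite{Tem}.

It is easy to obtain \eqref{0.main} with some constants, but its optimal form is
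less obvious. For a variant on the disc, with a H\"older norm in place of the
$H^2$-norm, the limiting leading constant becomes admissible only after a double
logarithm is added, see \cite{IMM,Bir}. The periodic problem was solved by
Bartuccelli, Deane and Zelik \cite{BDZ}. Put
\begin{equation}\label{0.var}
D(u):=\frac{\|\Delta u\|^2}{\|\nabla u\|^2},\quad
Q(u):=\frac{\|u\|^2_{C(\T^2)}}{\|\nabla u\|^2},\quad
\Theta(\delta):=\sup\{Q(u):\ D(u)=\delta\},\ \ \delta\ge1.
\end{equation}
They found all maximisers in \eqref{0.var}, called \emph{conditional extremals},
and proved that
\begin{equation}\label{0.dlog}
\|u\|^2_{C(\T^2)}\le\frac1{4\pi}\|\nabla u\|^2
\Big(\log D(u)+\log\big(1+\log D(u)\big)+L\Big).
\end{equation}
Moreover, for the least admissible $L$, equality holds on a conditional
extremal, and this $L$ is strictly larger than
\begin{equation}\label{0.beta}
L_\infty:=1+\frac\beta\pi,\qquad
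\beta=\pi\big(2\gamma+2\log2+3\log\pi-4\log\Gamma(1/4)\big),
\end{equation}
where $\gamma$ is Euler's constant. This is \cite[Theorem 3.8]{BDZ}; all our
references to that work are to its arXiv version.

The original proof has three stages. The conditional extremals are found by
compactness, a perturbation argument, Lagrange multipliers and a monotonicity
computation with double lattice sums. Next, the derivative of the relevant
lattice sum is expanded by Poisson summation, and the constant $\beta$, which is
lost on integrating back, is recovered separately from the factorisation of the
Epstein zeta function. Finally, the parameter is eliminated by means of the
Lambert $W$-function.

The closest later work known to us is that of Ilyin and Zelik \cite{IZ}. It is
set up for subcritical inequalities, but its treatment of the first stage
carries over to \eqref{0.var}. It uses the Cauchy--Schwarz inequality with a
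free parameter, as in Hardy's proof of Carlson's inequality \cite{Ha}, and
expresses the analogue of $\Theta$ as a minimum over that parameter. Lemma
\ref{Lem1.CS} and formula \eqref{1.min} below are taken from there. To match the
parameter with $\delta$, Ilyin and Zelik differentiate the constraint, prove its
strict monotonicity and compute its limits. For lattice sums that are singular
at the origin, they retain the technique of \cite{BDZ} with an unknown
integration constant.

The purpose of this paper is to give a complete proof in which each stage takes
a paragraph or two.
\begin{enumerate}
\item We minimise over the parameter \emph{first}. At a minimum point the
constraint holds automatically, and uniqueness and monotonicity follow from the
equality case of the Cauchy--Schwarz inequality.
\item We sum the lattice series row by row, as in the classical proofs of
Kronecker's limit formula (see \cite{We}). One identity then delivers the
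leading term, the constant $\beta$, and the size and sign of the remainder.
There is no Fourier transform, zeta function or integration constant.
\item We work with the ratio $t$ of the parameter to $\delta$. It satisfies
$t=\log\delta+\log t+O(1)$, and the double logarithm in \eqref{0.dlog} is just
$\log t$. No special function has to be inverted.
\end{enumerate}

The sign of the remainder gives something more. In \cite{BDZ}, the function
$\Theta$ is approximated by the function $\Theta_0$ with the parametrisation
\begin{equation}\label{0.th0}
\Theta_0=\frac{(\pi\log\frac1\mu+\beta+\mu)^2}
{4\pi^2(\pi\log\frac1\mu+\beta-\pi+2\mu)},\qquad
\delta=\frac{\frac\pi\mu-1}{\pi\log\frac1\mu+\beta-\pi+2\mu},\qquad\mu>0.
\end{equation}
The inequality $\Theta\le\Theta_0$ is proved there for large $\delta$ and tested
numerically for the other values, see \cite[Remark 3.5]{BDZ}. We prove it for
all $\delta\ge1$; we know of no earlier analytic proof. We also show that
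$L<L_\infty+\frac12$. The algebraic inequalities of \cite{BDZ} are a separate
topic, for which we refer to \cite{IZ}.

Section \ref{s1} solves the variational problem \eqref{0.var}. Section \ref{s2}
contains the lattice identity and the expansion of $\Theta$, and completes the
proof of the main result, Theorem \ref{Th2.main}. The additional upper bounds
are derived in Section \ref{s3}. In the Appendix, the series obtained for
$\beta$ is converted into the closed form \eqref{0.beta}.

\section{Conditional extremals and the minimum formula}\label{s1}
Write $\Sum$ for summation over $k\in\Z^2\setminus\{0\}$ and
$k^2=k_1^2+k_2^2$. If $u=\frac1{2\pi}\Sum u_ke^{ik\cdot x}$, then
\[
\|\nabla u\|^2=\Sum k^2|u_k|^2,\qquad\|\Delta u\|^2=\Sum(k^2)^2|u_k|^2.
\]
Thus $D(u)\ge1$, with equality exactly when $u$ contains only the four modes
with $k^2=1$. We call $u$ and $v$ \emph{equivalent} if $u=c\,v(\cdot-x_0)$ for
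some $c\ne0$ and $x_0\in\T^2$. Equivalent functions have the same $D$ and $Q$.
For $\lambda>-1$, let
\begin{equation}\label{1.v}
v_\lambda(x):=\Sum\frac{e^{ik\cdot x}}{k^2(k^2+\lambda)},\qquad
G(\lambda):=v_\lambda(0)=\|v_\lambda\|_{C(\T^2)},
\end{equation}
and let $v_{-1}:=2\cos x_1+2\cos x_2$. The function $(1+\lambda)v_\lambda$
depends continuously on $\lambda$ in $H^2$ and tends to $v_{-1}$ as
$\lambda\to-1$. Hence $D(v_\lambda)$ and $Q(v_\lambda)$ are continuous on
$[-1,\infty)$.

\begin{lemma}\label{Lem1.CS}
For every $\lambda>-1$,
\begin{equation}\label{1.CS}
4\pi^2Q(u)\le\big(\lambda+D(u)\big)G(\lambda),
\end{equation}
with equality if and only if $u$ is equivalent to $v_\lambda$.
\end{lemma}
\begin{proof}
Translate $u$ so that $|u|$ is largest at the origin. By the Cauchy--Schwarz
inequality,
\[
4\pi^2|u(0)|^2=\Big|\Sum u_k\Big|^2\le G(\lambda)\Sum k^2(k^2+\lambda)|u_k|^2
=G(\lambda)\big(\lambda+D(u)\big)\|\nabla u\|^2,
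\]
and equality means that $k^2(k^2+\lambda)u_k$ does not depend on $k$.
\end{proof}

\begin{theorem}\label{Th1.ext}
For every $\delta\ge1$, the equation $D(v_\lambda)=\delta$ has exactly one
solution $\lambda(\delta)\in[-1,\infty)$, and the maximisers in \eqref{0.var}
are precisely the functions equivalent to $v_{\lambda(\delta)}$. The functions
$\lambda(\delta)$ and $\Theta(\delta)$ are continuous, $\lambda(\delta)$
increases to infinity, and $\Theta(1)=\pi^{-2}$. For $\delta>1$,
\begin{equation}\label{1.min}
4\pi^2\Theta(\delta)=\min_{\lambda>-1}\,(\lambda+\delta)G(\lambda),
\end{equation}
and the minimum is attained at $\lambda(\delta)$.
\end{theorem}
\begin{proof}
Let $\delta>1$. The function $(\lambda+\delta)G(\lambda)$ tends to $+\infty$ as
$\lambda\to-1$, where $G$ has a pole, and as $\lambda\to\infty$, because
$\lambda G(\lambda)\to\Sum1/k^2=\infty$. So it has a minimum point $\lambda$, at
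which its derivative vanishes:
\[
\Sum\frac{k^2-\delta}{k^2(k^2+\lambda)^2}=0.
\]
This says that $D(v_\lambda)=\delta$. Lemma \ref{Lem1.CS} now gives
\eqref{1.min} and shows that the maximisers are the functions equivalent to
$v_\lambda$. If also $D(v_\nu)=\delta$, then $\nu>-1$, and the lemma with
parameter $\nu$ shows that $v_\nu$ is a maximiser. It is therefore equivalent to
$v_\lambda$. Comparing the moduli of the Fourier coefficients with $k^2=1$ and
$k^2=2$, we get $\frac{2+\nu}{1+\nu}=\frac{2+\lambda}{1+\lambda}$, that is,
$\nu=\lambda$.

If $\delta=1$, only four modes are present, and the Cauchy--Schwarz inequality
gives $4\pi^2Q(u)\le4$, with equality exactly for $u$ equivalent to $v_{-1}$.
Also, $D(v_\lambda)=1$ only for $\lambda=-1$.

Thus $\lambda\mapsto D(v_\lambda)$ is a continuous bijection of $[-1,\infty)$
onto $[1,\infty)$, hence an increasing homeomorphism. Since
$\Theta(\delta)=Q(v_{\lambda(\delta)})$, the remaining assertions follow.
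\end{proof}

\begin{remark}
The parameter used in \cite{BDZ} is $\mu=1/\lambda$, and the extremal $u_\mu$ of
that paper is $\lambda v_\lambda$, with the endpoint values understood up to
normalisation. The equations $\delta=D(v_\lambda)$, $\Theta=Q(v_\lambda)$ are
the parametric representation of \cite[Theorem 2.3]{BDZ}.
\end{remark}

\section{Asymptotic expansions and the sharp inequality}\label{s2}
By \eqref{1.min}, everything depends on the single sum
\[
f(\lambda):=\lambda G(\lambda)=\Sum\left(\frac1{k^2}-\frac1{k^2+\lambda}\right),
\qquad\lambda>0.
\]
We evaluate it with the expansion
$\sum_{m\in\Z}(m^2+a)^{-1}=\pi a^{-1/2}\coth(\pi\sqrt a)$, $a>0$, written in the
form
\begin{equation}\label{2.coth}
\sum_{m\in\Z}\frac1{m^2+a}=\int_\R\frac{dx}{x^2+a}+E(a)=\frac\pi{\sqrt a}+E(a),
\qquad E(a):=\frac{2\pi}{\sqrt a\,(e^{2\pi\sqrt a}-1)}.
\end{equation}
The constant $\beta$ will appear as the rapidly convergent series
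\begin{equation}\label{2.beta}
\beta:=\frac{\pi^2}3+2\pi(\gamma-\log2)+2\sum_{n=1}^\infty E(n^2).
\end{equation}
The three terms are approximately $3.290$, $-0.728$ and $0.024$, so
$2.5<\beta<2.6$. The Appendix shows that \eqref{2.beta} agrees with
\eqref{0.beta}.

\begin{lemma}\label{Lem2.sum}
For every $\lambda>0$,
\begin{equation}\label{2.f}
f(\lambda)=\pi\log\lambda+\beta+\frac1\lambda-R(\lambda),\qquad
R(\lambda):=\sum_{n\in\Z}E(n^2+\lambda)+\int_\R E(x^2+\lambda)\,dx.
\end{equation}
The remainder $R$ is positive, and $R(\lambda)=O(e^{-\pi\sqrt\lambda})$ as
$\lambda\to\infty$.
\end{lemma}
\begin{proof}
We sum over the strip $|k_2|\le N$ and let $N\to\infty$. Applying
\eqref{2.coth} to each row $k_2=n$ (except the row $n=0$ of the first sum, which
equals $\pi^2/3$), we find
\begin{align}
\Sum_{|k_2|\le N}\frac1{k^2}
&=\frac{\pi^2}3+2\sum_{n=1}^N\Big(\frac\pi n+E(n^2)\Big)
=2\pi\log(2N)+\beta+o(1),\label{2.row0}\\
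\Sum_{|k_2|\le N}\frac1{k^2+\lambda}
&=-\frac1\lambda+\sum_{|n|\le N}E(n^2+\lambda)
+\int_\R\sum_{|n|\le N}\frac1{n^2+x^2+\lambda}\,dx.\label{2.row1}
\end{align}
The sum under the integral sign differs from
$\int_{-N}^N(y^2+x^2+\lambda)^{-1}dy$ by at most $(x^2+\lambda)^{-1}$, since its
terms decrease with $|n|$. By \eqref{2.coth} again, the difference tends to
$E(x^2+\lambda)$. By dominated convergence, the last term in \eqref{2.row1} is
therefore
\[
\int_{-N}^N\frac{\pi\,dy}{\sqrt{y^2+\lambda}}+\int_\R E(x^2+\lambda)\,dx+o(1)
=2\pi\log\frac{2N}{\sqrt\lambda}+\int_\R E(x^2+\lambda)\,dx+o(1).
\]
Subtracting \eqref{2.row1} from \eqref{2.row0} gives \eqref{2.f}. Finally, for
$\lambda\ge1$ we have
$0<E(x^2+\lambda)\le Ce^{-2\pi\sqrt{x^2+\lambda}}\le
Ce^{-\pi\sqrt\lambda}e^{-\pi|x|}$.
\end{proof}

\begin{lemma}\label{Lem2.exp}
As $\delta\to\infty$, we have $\lambda(\delta)\sim\delta\log\delta$ and
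\begin{equation}\label{2.exp}
4\pi\Theta(\delta)=\log\delta+\log\log\delta+L_\infty
+\frac{\log\log\delta}{\log\delta}+O\Big(\frac1{\log\delta}\Big).
\end{equation}
\end{lemma}
\begin{proof}
The derivative $f'(\lambda)=\Sum(k^2+\lambda)^{-2}$ is decreasing, so it lies
between $f(\lambda+1)-f(\lambda)$ and $f(\lambda)-f(\lambda-1)$. Hence
\eqref{2.f} gives
\begin{equation}\label{2.rough}
f(\lambda)=\pi\log\lambda+\beta+O(1/\lambda),\qquad
\lambda f'(\lambda)=\pi+O(1/\lambda).
\end{equation}
Now let $\lambda=\lambda(\delta)$, which tends to infinity, and put
$t:=\lambda/\delta\le\lambda$. The function
$(1+\delta/\lambda)f(\lambda)$ in \eqref{1.min} is stationary at this point,
which means that $f=(1+t)\lambda f'$. By \eqref{2.rough},
$t=\log\lambda+O(1)$. In other words, $t\to\infty$ and
\begin{equation}\label{2.t}
t=\log\delta+\log t+O(1).
\end{equation}
The value of the minimum is
\begin{equation}\label{2.value}
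4\pi^2\Theta(\delta)=f+\frac ft=f+\Big(1+\frac1t\Big)\lambda f'
=\pi\big(\log\delta+\log t+L_\infty\big)+O(1/t).
\end{equation}
From \eqref{2.t} we get first $t\sim\log\delta$, and then
$t=\log\delta+\log\log\delta+O(1)$. Therefore
$\log t=\log\log\delta+\frac{\log\log\delta}{\log\delta}+O(\frac1{\log\delta})$,
and \eqref{2.value} becomes \eqref{2.exp}.
\end{proof}

The main result is now immediate.

\begin{theorem}\label{Th2.main}
The function
\[
\Psi(\delta):=4\pi\Theta(\delta)-\log\delta-\log(1+\log\delta),\qquad\delta\ge1,
\]
attains its maximum $L$. We have $L>L_\infty=(\beta+\pi)/\pi$, and every maximum
point satisfies $1<\delta_*<\infty$. For all non-zero $u\in H^2(\T^2)$ with zero
mean,
\begin{equation}\label{2.main}
\|u\|^2_{C(\T^2)}\le\frac{\|\nabla u\|^2}{4\pi}
\left(\log\frac{\|\Delta u\|^2}{\|\nabla u\|^2}
+\log\Big(1+\log\frac{\|\Delta u\|^2}{\|\nabla u\|^2}\Big)+L\right).
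\end{equation}
Equality holds if and only if $u$ is equivalent to $v_{\lambda(\delta_*)}$ for a
maximum point $\delta_*$. In particular, extremal functions exist and $L$ cannot
be decreased.
\end{theorem}
\begin{proof}
By \eqref{2.exp},
$\Psi(\delta)=L_\infty+\frac{\log\log\delta+O(1)}{\log\delta}$. So the
continuous function $\Psi$ tends to $L_\infty$ at infinity and exceeds this
limit for all large $\delta$. Consequently it attains its maximum, and
$L>L_\infty$. The point $\delta=1$ is not a maximum point, since
$\Psi(1)=4/\pi<L_\infty$. Inequality \eqref{2.main} is the combination of
$Q(u)\le\Theta(D(u))$ and $\Psi(D(u))\le L$, and Theorem \ref{Th1.ext} gives the
cases of equality.
\end{proof}

\begin{remark}
The computations reported in \cite{BDZ} indicate that the maximum point is
unique, with $\delta_*\approx3.92888$ and $L\approx2.15627$. These numerical
observations are not part of the theorem, and we neither use nor prove them.
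\end{remark}

\section{Explicit upper bounds}\label{s3}
We have not yet used the positivity of $R$. It can also be read off from the
Bessel series that serves for computations in \cite[Remark 3.6]{BDZ}; the point
here is to combine it with \eqref{1.CS}. Put
\[
F(\mu):=\pi\log\frac1\mu+\beta+\mu,\qquad h(\mu):=\frac\pi\mu-1,\qquad
g(\mu):=F(\mu)-\mu h(\mu).
\]
Then Lemmas \ref{Lem1.CS} and \ref{Lem2.sum}, with $\lambda=1/\mu$, give
\begin{equation}\label{3.key}
4\pi^2\Theta(\delta)<(1+\delta\mu)F(\mu)\qquad
\text{for all }\delta\ge1,\ \mu>0.
\end{equation}
In this notation, \eqref{0.th0} reads $4\pi^2\Theta_0=F^2/g$, $\delta=h/g$. We
first check that $\Theta_0$ is the best bound that \eqref{3.key} provides.

\begin{lemma}\label{Lem3.min}
For $\delta\ge1$, the equation $h(\mu)/g(\mu)=\delta$ has a unique positive
root. Thus $\Theta_0(\delta)$ is well defined, and
\begin{equation}\label{3.min}
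4\pi^2\Theta_0(\delta)=\min_{\mu>0}\,(1+\delta\mu)F(\mu).
\end{equation}
\end{lemma}
\begin{proof}
We have $g\ge g(\pi/2)=\beta-\pi\log\frac\pi2>0$, and $h\le0$ for $\mu\ge\pi$.
Further, $(h/g)'=-q/(\mu g)^2$, where $q:=\pi g-(\pi-\mu)(\pi-2\mu)$. Since
$q'=(4\mu-\pi)(\pi-\mu)/\mu$, on $(0,\pi]$ we have
\[
q\ge q(\pi/4)=\pi^2\Big(\frac\beta\pi+\log\frac4\pi-\frac78\Big)>0.
\]
So $h/g$ decreases there from $+\infty$ to $0$, and the root is unique. As
$F'=-h$, the derivative of $(1+\delta\mu)F$ is $\delta g-h$, which changes sign
from minus to plus at the root. At that point $1+\delta\mu=F/g$, so the minimum
equals $F^2/g$.
\end{proof}

\begin{theorem}\label{Th3.th0}
We have $\Theta(\delta)<\Theta_0(\delta)$ for all $\delta\ge1$, and
$\Theta_0(\delta)-\Theta(\delta)=O(e^{-2\pi\sqrt\delta})$ as $\delta\to\infty$.
\end{theorem}
\begin{proof}
The first assertion follows from \eqref{3.key} and \eqref{3.min}. For large
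$\delta$, Lemma \ref{Lem2.exp} gives $\lambda:=\lambda(\delta)\ge4\delta$.
Taking $\mu=1/\lambda$ in \eqref{3.min} and using \eqref{1.min} and \eqref{2.f},
we obtain
\[
4\pi^2\big(\Theta_0(\delta)-\Theta(\delta)\big)
\le(1+\delta/\lambda)R(\lambda)=O(e^{-2\pi\sqrt\delta}).\qedhere
\]
\end{proof}

Following the scheme of \cite{IZ}, we may also insert an approximate minimiser
into \eqref{3.key}. This gives a fully explicit version of \eqref{2.main}.

\begin{corollary}
The best constant in \eqref{2.main} satisfies $L_\infty<L<L_\infty+\frac12$.
\end{corollary}
\begin{proof}
Let $\ell:=1+\log\delta\ge1$ and take $1/\mu=\delta\ell\ge\ell^2$ in
\eqref{3.key}. Then $\log\frac1\mu=\ell-1+\log\ell$ is exactly the expression
subtracted in the definition of $\Psi$, and we find
\[
\Psi(\delta)<L_\infty+\frac1\ell
\Big(\log\ell+\frac\beta\pi-1+\frac2{\pi\ell}\Big).
\]
Since $\log\ell\le\frac12(\ell-\frac1\ell)$ and $\frac2\pi>\frac12$, the bracket
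is at most $\frac\ell2+\frac{\beta+2}\pi-\frac32$. This is less than
$\frac\ell2$, because $\beta<2.6$.
\end{proof}

\section{Appendix: the constant $\beta$ in closed form}
So far we have used only the series \eqref{2.beta}. To pass to \eqref{0.beta},
we quote the classical value of the Dedekind eta function (see, e.g.,
\cite[Chapter 35]{Be}):
\[
\eta(i)=e^{-\pi/12}\prod_{m=1}^\infty(1-e^{-2\pi m})
=\frac{\Gamma(1/4)}{2\pi^{3/4}}.
\]
Expanding $E(n^2)$ in a geometric series, we have
\[
2\sum_{n=1}^\infty E(n^2)=4\pi\sum_{m,n\ge1}\frac{e^{-2\pi mn}}n
=-4\pi\sum_{m=1}^\infty\log(1-e^{-2\pi m})=-\frac{\pi^2}3-4\pi\log\eta(i).
\]
Hence $\beta=2\pi(\gamma-\log2)-4\pi\log\eta(i)$, which is \eqref{0.beta}. This
number, $\beta=2.58498\ldots$, is known as Sierpi\'nski's constant, see
\cite{Fi}.

\end{document}
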